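\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bg}{\bar g}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted BN loci beyond slope two]{Twisted Brill-Noether loci beyond slope two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brambila-Paz and Newstead showed that two non-empty Brill-Noether loci $B(n_i,d_i,k_i)$ on a curve of genus $g$ give a non-empty twisted locus with $k_1k_2$ sections, provided that one slope is less than $2$ and the other is at most $2g$. On every curve of large genus, we obtain this conclusion for any two slopes with sum less than $2g-5$, assuming only that the two Brill-Noether numbers are non-negative. This assumption cannot be dropped, even on a general curve. Under a stronger numerical assumption, the conclusion holds in every genus whenever the sum of the slopes is at most $2g-2$.
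\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
The aim of this paper is to remove the restriction to small slope from the first main theorem of Brambila-Paz and Newstead \cite{bpn} on twisted Brill-Noether (BN) loci.

We work on a smooth complex projective curve $C$ of genus $g\ge2$. Let $M(n,d)$ be the moduli space of stable bundles of rank $n$ and degree $d$, and let $B(n,d,k)\subset M(n,d)$ be the locus where $h^0\ge k$. Its BN number is
\[\beta(n,d,k):=n^2(g-1)+1-k(k-d+n(g-1)).\]
Given integers $n_i\ge2$, $d_i$ and $k_i\ge1$ for $i=1,2$, put
\[M_i:=M(n_i,d_i),\quad \mu_i:=d_i/n_i,\quad \lambda_i:=k_i/n_i,\quad \beta_i:=\beta(n_i,d_i,k_i).\]
Following \cite{hhn,bpn}, we consider the \textit{universal twisted BN locus}
\[B^k(\cU_1,\cU_2):=\{(E_1,E_2)\in M_1\times M_2\,|\,h^0(E_1\otimes E_2)\ge k\}.\]
With $\chi:=n_1n_2(\mu_1+\mu_2-g+1)$, its expected dimension is
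\[\beta^k(\cU_1,\cU_2):=(n_1^2+n_2^2)(g-1)+2-k(k-\chi).\]
If $\mu_1+\mu_2>2g-2$, then $h^0(E_1\otimes E_2)=\chi$ for all pairs. The range of interest is therefore $\mu_1+\mu_2\le2g-2$.

Suppose that both loci $B(n_i,d_i,k_i)$ are non-empty and that $k=k_1k_2$. By \cite[Theorem 1.2]{bpn}, which extends a construction of \cite{bmno}, the locus $B^k(\cU_1,\cU_2)$ is non-empty if $\mu_1<2$ and $\mu_2\le2g$. The sequel \cite{bpn2} reaches the same conclusion when one locus contains the dual span of a generated coherent system $(E,V)$, with $E$ stable of slope greater than that of the other locus. This depends on cases of Butler's Conjecture, and its principal application is to $k_2=n_2+1$ on a general curve.

Our main theorem has purely numerical hypotheses and needs no generality assumption on the curve.

\begin{theorem}\label{tA}
There is an absolute constant $g_0$ with the following property. Let $C$ be any smooth curve of genus $g\ge g_0$, let $B(n_i,d_i,k_i)$ $(i=1,2)$ be non-empty and let $k=k_1k_2$.
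\begin{itemize}
\item[(i)] If $\beta_1,\beta_2\ge0$ and $\mu_1+\mu_2<2g-5$, then $B^k(\cU_1,\cU_2)\ne\emptyset$.
\item[(ii)] If $\beta_1,\beta_2\ge1$, the same holds for $2g-5\le\mu_1+\mu_2\le2g-2$, provided that neither slope lies in the interval $]2,2+\frac7g[$.
\end{itemize}
\end{theorem}

The condition on the $\beta_i$ is essential. On a general curve of large genus, (i) becomes false if one asks only that $\beta_i>-5n_ik_i$ (Example \ref{ex2}). Nor is it enough to impose the condition on one of the two loci (Example \ref{ex3}).

Our second theorem holds in every genus.

\begin{theorem}\label{tB}
Let $C$ be any smooth curve of genus $g\ge2$, let $B(n_i,d_i,k_i)$ $(i=1,2)$ be non-empty and let $k=k_1k_2$. Then $B^k(\cU_1,\cU_2)\ne\emptyset$ in each of the following cases:
\begin{itemize}
\item[(i)] $\mu_1\le2$ and $\mu_2\le2g$, in which case $B^k(\cU_1,\cU_2)$ contains the whole of $B(n_1,d_1,k_1)\times B(n_2,d_2,k_2)$;
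\item[(ii)] $k_1\le n_1$;
\item[(iii)] $\lambda_1,\lambda_2>1$ and $\left(\lambda_1-1+\frac1g\right)\lambda_2\log(3\lambda_2)\le\frac1{80}$;
\item[(iv)] $\beta_i>6n_ik_i$ for $i=1,2$ and $\mu_1+\mu_2\le2g-2$.
\end{itemize}
\end{theorem}

Part (i) contains \cite[Theorem 1.2(i)]{bpn}, while (ii) and (iii) involve neither the slopes nor the $\beta_i$. The condition in (iv) says that $(\mu_i,\lambda_i)$ lies at least $6$ units to the right of the BN curve in the BN map. Both theorems produce non-empty loci of negative expected dimension (Example \ref{ex1}).

It is natural to ask whether $\beta_1,\beta_2\ge1$ and $\mu_1+\mu_2\le2g-2$ suffice on every curve. We do not prove this. The constant $g_0$ is independent of the ranks and is effective, but it is very large. We also do not know whether the interval in Theorem \ref{tA}(ii) needs to be excluded.

Section \ref{back} constructs the stable bundles that we need, and Section \ref{mult} studies the multiplication map on sections. Theorem \ref{tB} is proved in Section \ref{all}. Section \ref{large} contains the proof of Theorem \ref{tA} and the examples. The underlying idea is that, if multiplication of sections is not injective, then some subbundle has unusually many sections, and this subbundle can be used to build a better pair.

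Throughout, $\bg:=g-1$, $K_C$ is the canonical bundle and $\mu_{\max}(E)$ is the largest slope of a non-zero subsheaf of $E$. Logarithms are natural.

\section{Untwisted BN loci}\label{back}

\subsection{Known results}
Put $b(\lambda):=\lambda+\bg-\bg/\lambda$, so that the BN curve is $\mu=b(\lambda)$ and
\begin{equation}\label{eqb}
\beta(n,d,k)=1+nk\left(d/n-b(k/n)\right).
\end{equation}
On any curve, $B(1,d,k)\ne\emptyset$ when $\beta(1,d,k)\ge0$ \cite{acgh}. Tensor products of semistable bundles are semistable. By Riemann-Roch and Clifford's Theorem \cite{bgn}, a semistable bundle $E$ of slope at most $s$, where $s\ge0$, satisfies
\begin{equation}\label{eqcl}
h^0(E)\le\rk E\cdot\max\{1+s/2,\ s-\bg\}.
\end{equation}
By \cite{la}, a general stable bundle $Q$ of rank $j$ satisfies
\begin{equation}\label{eqse}
\mu(Q)-\mu(Q')\ge(1-q/j)\bg\quad\text{for all }Q'\subset Q\text{ of rank }q\ge1.
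\end{equation}
This is an open condition in families. We also need the following.

\begin{lem}[\cite{bgn,m1,m2}]\label{lsmall}
Let $n\ge2$ and $0<d\le2n$. Every $E\in M(n,d)$ has $h^0(E)\le n+(d-n)/g$, unless $(n,d,h^0(E))=(g-1,2g-2,g)$. If $d>n$, then $B(n,d,n)\ne\emptyset$.
\end{lem}

\subsection{Stable bundles containing a given bundle}
Elementary transformations were used to construct points of BN loci by Mercat \cite{m3}, and the stability of general extensions is studied in \cite{rt}. Here we need to start from an arbitrary bundle.

\begin{prop}\label{pemb}
Let $n\ge2$, $\mu=d/n$, and let $G$ be a bundle of rank $r\ge1$ with $\mu_{\max}(G)<\mu$.
\begin{itemize}
\item[(i)] If $r=n$ and $\mu_{\max}(G)<\mu-2$, then $G$ is a subsheaf of some $E\in M(n,d)$.
\item[(ii)] The same holds if $r\le n(1-2/g)$.
\item[(iii)] If $r=n-1$, $\mu\ge2n$ and $g\ge n$, then $G\oplus\cO$ is a subsheaf of some $E\in M(n,d)$.
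\end{itemize}
\end{prop}

\begin{proof}
We begin with a count common to the three cases. Let $H$ have rank $n$ and $\mu_{\max}(H)<\mu$. Fix distinct points $p_1,\dots,p_t$, where $t=d-\deg H$. Let $P$ be the variety of $t$-tuples $\xi$ of lines $\xi_a\subset H_{p_a}$. The sections of $H(\sum p_a)$ with polar parts in the $\xi_a$ form a bundle $H_\xi\supset H$ of degree $d$.

Suppose that no $H_\xi$ is stable. Then each $H_\xi$ has a non-zero proper subbundle $E'$ with $\mu(E')\ge\mu$ and with $E''=H_\xi/E'$ stable. Put $H'=H\cap E'$ and $I=\{a\,|\,\xi_a\subset H'_{p_a}\}$, so that $\deg E'=\deg H'+|I|$. There are finitely many possibilities for $(\rk H',\deg H',I)$. Hence some irreducible family of pairs $(H',\xi)$, with these data constant, dominates $P$. For fixed $H'$, the corresponding $\xi$ lie in a subvariety of codimension $|I|\rk E''$. The Quot scheme of $H$ has dimension at most $\dim\Hom(H',H/H')$ at $H'$, and $H/H'\subset E''$. So every member of the family satisfies
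\[|I|\rk E''\le\dim\Hom(H',E'').\]
Let $\sigma_1,\dots,\sigma_{\rk H'}$ be the Harder-Narasimhan slopes of $H'$, repeated according to rank, and put $s_\nu=\mu-\sigma_\nu>0$. Then $|I|\ge\sum s_\nu$, while \eqref{eqcl} gives
\[\dim\Hom(H',E'')\le\rk E''\sum_\nu\max\{1+s_\nu/2,\ s_\nu-\bg\}.\]
Thus, for general $\xi$, we can choose $E'$ so that
\begin{equation}\label{eqkey}
\sum_\nu\min\{s_\nu/2-1,\ \bg\}\le0.
\end{equation}
Every term of this sum exceeds $-1$. In each case we now choose $H$ so as to contradict \eqref{eqkey}.

(i) Take $H=G$. All the terms are positive.

(ii) Enlarge $G$ to a bundle of rank $r$ whose degree is maximal subject to $\mu_{\max}(G)<\mu$. Then $\mu(G)\ge\mu-1$. Indeed, otherwise the last Harder-Narasimhan quotient $G/G_1$ has slope less than $\mu-1$. An elementary transformation at a point $p$ then embeds $G$ in an extension of $(G/G_1)(p)$ by $G_1$, contradicting maximality.

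Put $j=n-r$, so that $j\bg\ge2r$. Choose $Q$ of rank $j$ and degree $d-\deg G$ satisfying \eqref{eqse}; note that $\mu(Q)\le\mu+r/j$. Let $L$ be a line bundle of degree at most $\mu-2g$ such that $Q\otimes L^*$ is generated. A general map $L^{\oplus j}\to Q$ is injective, and its determinant has simple zeros. Take these zeros as the $p_a$ and put $H=G\oplus L^{\oplus j}$. Then $G\oplus Q$ is one of the $H_\xi$. So, for general $\xi$, $G$ is a subbundle of $H_\xi$ and $H_\xi/G$ satisfies \eqref{eqse}.

Since $\mu_{\max}(G)<\mu\le\mu(E')$, the image of $E'$ in $H_\xi/G$ has rank $q\ge1$ and slope at least $\mu$. By \eqref{eqse}, $(j-q)\bg\le r$. On the other hand, $H'\to L^{\oplus j}$ has rank $q$, so at least $q$ of the $\sigma_\nu$ are at most $\mu-2g$. Thus $q$ of the terms of \eqref{eqkey} equal $\bg$, and there are at most $r$ others. This forces $q\bg<r$. Adding, we obtain $j\bg<2r$, a contradiction.

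(iii) Take $H=G\oplus\cO$. For general $\xi$, $G$ is a subbundle of $H_\xi$, and it cannot contain $E'$. So $H'\to\cO$ is non-zero and some $\sigma_\nu$ is at most $0$. The corresponding term of \eqref{eqkey} is at least $n-1$, and there are at most $n-2$ others.
\end{proof}

\subsection{Bundles close to the BN curve}
The next result is auxiliary. Sharper bounds on the slope are known in some cases; see \cite{te,m3} for integral $k/n$ and \cite{bpn2} for $k=n+1$. The proof uses the standard technique of smoothing a map from a nodal curve.

\begin{prop}\label{pex}
Let $k>n\ge1$ and $\lambda=k/n$. A general curve of genus $g$ carries a semistable bundle $N$ of rank $n$ and slope less than $b(\lambda)+4$, with a $k$-dimensional space $V\subset H^0(N)$, such that every subspace $U\subset V$ generates a subsheaf of rank at least $(\dim U)/\lambda$.
\end{prop}

\begin{proof}
Put $e_1=\lceil(g+1)(1-1/\lambda)\rceil$ and $e_2=\lceil\lambda\rceil$, so that $e_1+e_2<b(\lambda)+4$. Let $V=\CC^k$, with coordinates indexed by ${\mathbb Z}/k$. Let $\GG$ be the Grassmannian of $n$-dimensional quotients of $V$, with universal sequence $0\to S\to V\otimes\cO\to Q\to0$. Fix distinct points $p_0,\dots,p_g$ of $R=\PP^1$ and put $D=\sum p_j$.

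Consider stable maps $f:Z\to\GG$ of genus $0$ and degree $ne_2$, with marked points $o_1,\dots,o_k,q_0,\dots,q_g$. Let $W$ be the bundle on $R$ formed by the sections of $V\otimes\cO(D)$ whose polar part at each $p_j$ lies in $S_{f(q_j)}$. The following conditions on $f$ are open:
\begin{itemize}
\item[(a)] for every subspace $U\subset V$, the dimensions of the images of $U$ in the spaces $Q_{f(o_i)}$ have sum at least $n\dim U$;
\item[(b)] $\mu_{\max}(W)\le e_1$.
\end{itemize}

To see that they can be satisfied, let $z_i\in\GG$ be the projection onto the coordinates $i+1,\dots,i+n$. The points $z_i$ and $z_{i+1}$ lie on a line, so there is a chain of $ne_2\ge k$ lines through all the $z_i$. Inserting contracted components, we can arrange that $f(o_i)=z_i$ and $f(q_j)=z_{jn}$. Any $U$ projects isomorphically onto some set of $\dim U$ coordinates, and each coordinate is used by exactly $n$ of the $z_i$. This gives (a). Each coordinate is used by at least $\lfloor(g+1)n/k\rfloor$ of $z_0,z_n,\dots,z_{gn}$. Hence $W$ splits, according to the coordinates, into line bundles of degree at most $e_1$. This gives (b).

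The moduli space of these stable maps is irreducible \cite{kp}. We can therefore choose $f$ satisfying (a) and (b), with $Z=\PP^1$ and $f^*Q\cong\cO(e_2)^{\oplus n}$.

By (b), $W^*(e_1)$ is generated. Since $k>n$, a general map $W\to\cO(e_1)^{\oplus n}$ is surjective, and at each $p_j$ it is an isomorphism on the image $V/S_{f(q_j)}$ of $V$ in $W_{p_j}$. Its restriction to $V\otimes\cO$ is therefore surjective and defines $f_1:R\to\GG$ with $f_1(p_j)=f(q_j)$. We have $(f_1^*S)(D)\subset W$. So, by (b),
\[f_1^*T_\GG(-D)=\mathcal{H}om\left((f_1^*S)(D),\cO(e_1)^{\oplus n}\right)\]
has vanishing $H^1$. The same is true of the generated bundle $f^*T_\GG$.

Glue $p_j$ to $q_j$ to obtain a stable curve $X=R\cup Z$ of genus $g$ and a map $\varphi:X\to\GG$. We have shown that $H^1(\varphi^*T_\GG)=0$, so $\varphi$ extends over a versal deformation of $X$. On a nearby smooth curve, the pull-back $N$ of $Q$ has slope $e_1+e_2$. Condition (a) persists. It gives the assertion about subspaces, and in particular the injectivity of $V\to H^0(N)$.

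Finally, consider a quotient bundle of $N$ on the generic fibre of a one-parameter smoothing of $X$. After blowing up points of the special fibre, it extends to a quotient bundle on the whole family. This has slope at least $e_1$ on $R$, at least $e_2$ on $Z$, and at least $0$ on each exceptional curve. Its slope on the generic fibre is therefore at least $e_1+e_2$. So $N$ is semistable there, and hence on a general curve.
\end{proof}

\begin{rem}\label{rspec}
Every smooth curve is a specialisation of general curves. After a finite base change, semistable bundles have semistable limits \cite{lan}. By semicontinuity, every curve therefore carries a semistable bundle of rank $n$ and slope less than $b(k/n)+4$ with $h^0\ge k$. A lower bound for $h^0$ of the tensor product of two such bundles passes to the limit in the same way.
\end{rem}

\section{Multiplication of sections}\label{mult}
Let $\CC(C)$ be the function field of $C$. In this section, a \textit{system} is a non-zero finite-dimensional complex subspace $V$ of a vector space over $\CC(C)$. For example, a non-zero space of sections of a bundle is a system in the generic fibre. Write $\rk V$ for the dimension of the $\CC(C)$-span of $V$, and put
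\[\lambda(V):=\frac{\dim V}{\rk V}\ge1,\qquad\lambda_{\max}(V):=\max_{0\ne U\subset V}\lambda(U).\]
The product $UV$ of two systems is the complex span of the elements $u\otimes v$, the tensor product being taken over $\CC(C)$. Thus $\rk UV=\rk U\rk V$. If $V_i\subset H^0(E_i)$, then $V_1V_2\subset H^0(E_1\otimes E_2)$.

\subsection{Two elementary estimates}
The first lemma takes the place of the stability of dual span bundles in \cite{bpn,bpn2}.

\begin{lem}\label{linj}
If $(\lambda_{\max}(U)-1)(\lambda_{\max}(V)-1)<1$, then $\dim UV=\dim U\dim V$.
\end{lem}
\begin{proof}
Otherwise there is a relation $\sum_{j=1}^tu_j\otimes v_j=0$, with $t\ge1$, in which the $u_j$ and the $v_j$ are bases of subspaces $U'\subset U$ and $V'\subset V$. Let $A$ and $B$ be the matrices over $\CC(C)$ with columns $u_j$ and $v_j$. Then $AB^T=0$, so $\rk U'+\rk V'\le t$. This says that $1/\lambda(U')+1/\lambda(V')\le1$, or equivalently that $(\lambda(U')-1)(\lambda(V')-1)\ge1$.
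\end{proof}

The second is a form of Hopf's Lemma; compare \cite{re}.

\begin{lem}\label{lhopf}
$\lambda(UV)\ge\lambda(U)+\lambda(V)-1$.
\end{lem}
\begin{proof}
For systems of rank one, this follows by considering orders of vanishing at a point. In general, choose $u_1,u_2,\ldots\in U$ forming a basis of its $\CC(C)$-span. Let $U_i\subset\CC(C)$ consist of the $i$th coordinates of those elements of $U$ whose later coordinates vanish. Then $1\in U_i$ and $\sum\dim U_i=\dim U$. Define $v_j$ and $V_j$ in the same way, and order the $u_i\otimes v_j$ lexicographically. We obtain
\[\dim UV\ge\sum_{i,j}\dim U_iV_j\ge\sum_{i,j}(\dim U_i+\dim V_j-1).\]
Now divide by $\rk U\rk V$.
\end{proof}

\subsection{A stronger lower bound}
Lemma \ref{lhopf} is too weak for us when one ratio is large and the other is close to $1$. We improve it using Petridis' proof of Pl\"unnecke's inequality \cite{pe}; see \cite{le} for inequalities of this type for subspaces of a field.

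\begin{prop}\label{pgain}
Let $\ell\ge2$. Let $V$ be a system of rank $r$ such that $\lambda(V)\ge1+1/\ell$ and $\lambda(V')<\lambda(V)$ for all non-zero proper subspaces $V'$. If $\lambda_{\max}(W)\le\ell$, then
\[\dim VW\ge\left(1+\frac1{6\ell\log\ell}\right)r\dim W.\]
\end{prop}

\begin{proof}
Write $\lambda(V)=1+y$. Choose $0\ne U\subset W$ minimising $\kappa=\dim VU/\dim U$, and write $\kappa=(1+\eta)r$. It suffices to show that $\eta\ge1/(6\ell\log\ell)$.

We claim that $\dim VUT\le\kappa\dim UT$ for every system $T$. Let $t_1,t_2,\dots$ be a basis of $T$, let $T_j$ be the span of its first $j$ elements, and put $U_j=\{u\in U\,|\,u\otimes t_j\in UT_{j-1}\}$. By the choice of $U$,
\begin{align*}
\dim VUT_j-\dim VUT_{j-1}&\le\dim VU-\dim VU_j\\
&\le\kappa(\dim U-\dim U_j)\\
&=\kappa(\dim UT_j-\dim UT_{j-1}).
\end{align*}
Summing over $j$ proves the claim. By induction, $\dim V^mU\le\kappa^m\dim U$ for all $m\ge1$. Lemma \ref{lhopf} and the bound $\lambda(U)\le\ell$ now give
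\begin{equation}\label{eqpl}
(1+\eta)^m\ge1+\frac{\lambda(V^m)-1}{\ell}.
\end{equation}
If $y\ge\frac14$, we conclude by taking $m=1$. Suppose then that $y<\frac14$, so that $\ell>4$. We show that
\begin{equation}\label{eqpow}
\lambda(V^m)\ge\frac1{y+(1-y)^m}.
\end{equation}

Let $F$ be the bundle generated by $V$. For $V'\subset V$, the map $V'\to F_p$ has rank $\rk V'$ at all but at most $\deg F$ points $p$. This is because generated subsheaves of $F$ have non-negative degree, while subbundles have degree at most $\deg F$. Take distinct points $p_1,\dots,p_a$ with $a\gg0$. By the hypothesis on $V$, for every non-zero proper $V'$ the average rank of the maps $V'\to F_{p_i}$ exceeds $\dim V'/(1+y)$. So the quotients $V\to F_{p_i}$ define a stable point for $SL(V)$ in a product of Grassmannians \cite[Chapter 4]{mfk}. By the Kempf-Ness Theorem \cite{kn}, $V$ has a Hermitian metric such that
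\[\frac1a\sum_iP_i=\frac1{1+y}\operatorname{Id},\]
where $P_i$ is the orthogonal projection with the same kernel as $V\to F_{p_i}$.

The numbers $c_{ij}=\tr(P_iP_j)/r$ have mean $1/(1+y)$. They lie in $[1-y,1]$, since $\tr((1-P_i)(1-P_j))\ge0$. By convexity, the mean of the $c_{ij}^m$ is at most $(y+(1-y)^m)/(1+y)$. The Hermitian operator $A=\frac1a\sum P_i^{\otimes m}$ vanishes on the kernel of $V^{\otimes m}\to V^m$. Therefore
\[\dim V^m\ge\operatorname{rank}A\ge\frac{(\tr A)^2}{\tr A^2}\ge\frac{r^m}{y+(1-y)^m},\]
which is \eqref{eqpow}.

Now take $m=\lceil y^{-1}\log y^{-1}\rceil$. Then $(1-y)^m\le y$, so $\lambda(V^m)-1\ge1/(4y)$. Since $y\ell\ge1$, \eqref{eqpl} gives
\[m\eta\ge\log\left(1+\frac1{4y\ell}\right)\ge\frac1{5y\ell}.\]
As $my\le\log\ell+\frac14\le\frac65\log\ell$, the result follows.
\end{proof}

\section{Twisted BN loci in arbitrary genus}\label{all}
From now on, we write
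\[\mu=\mu_1+\mu_2,\quad\lambda=\lambda_1\lambda_2,\quad x_i=\lambda_i-1,\quad u=x_1x_2,\quad\lambda'=\lambda+\bg-\mu.\]
Then $k_1k_2-\chi=n_1n_2\lambda'$. So, if $\lambda'\le0$, every pair lies in $B^{k_1k_2}(\cU_1,\cU_2)$ by Riemann-Roch.

\subsection{Results with no condition on the BN numbers}

\begin{proof}[Proof of Theorem \ref{tB}(i)]
Let $E_i\in B(n_i,d_i,k_i)$; note that $\mu_i>0$. Subsheaves of $E_1$ of smaller rank have $\mu_{\max}<2$. Applying Lemma \ref{lsmall} to their stable factors and to $E_1$ itself, we obtain $\lambda_{\max}(H^0(E_1))\le1+1/\bg$. If $\mu_2<2\bg$, then \eqref{eqcl} gives $\lambda_{\max}(H^0(E_2))<1+\bg$, and Lemma \ref{linj} applies.

If $2\bg\le\mu_2\le2g$, then $h^1(E_2)=0$, so $\lambda_2\le\mu_2-\bg\le g+1$. Lemma \ref{lsmall} gives $x_1(g+1)\le\mu_1$; in its exceptional case, this holds because $g=n_1+1\ge3$. Hence $\lambda'\le x_1\lambda_2-\mu_1\le0$.
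\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}(ii)]
Let $E_2\in B(n_2,d_2,k_2)$. If $\mu_1>2$, Proposition \ref{pemb}(i) gives $E_1\in M_1$ containing $\cO^{\oplus n_1}$, and then $h^0(E_1\otimes E_2)\ge n_1k_2\ge k$. If $\mu_1\le2$, part (i) applies unless $\mu_2>2g$. In that case, $\chi\ge n_1h^0(E_2)\ge k$.
\end{proof}

\begin{cor}\label{ctr}
Let $d_1$, $d_2$ be arbitrary integers.
\begin{itemize}
\item[(i)] If $\mu>3$, then $B^{n_1n_2}(\cU_1,\cU_2)\ne\emptyset$.
\item[(ii)] If $N$ has rank $n_1$ or $n_2$ and $\mu_{\max}(N)<\mu-4$, then $B^k(\cU_1,\cU_2)\ne\emptyset$ for all $k\le n_1n_2h^0(N)/\rk N$.
\end{itemize}
\end{cor}
\begin{proof}
In (ii), suppose by symmetry that $\rk N=n_2$. Replacing $(E_1,E_2)$ by $(E_1\otimes L^*,E_2\otimes L)$ for a line bundle $L$, we may assume in both cases that $1<\mu_1\le2$. Then $B(n_1,d_1,n_1)\ne\emptyset$ by Lemma \ref{lsmall}. In (i), $\mu_2>1$, so $B(n_2,d_2,n_2)\ne\emptyset$ by Lemma \ref{lsmall} or Proposition \ref{pemb}(i). In (ii), Proposition \ref{pemb}(i) gives $B(n_2,d_2,h^0(N))\ne\emptyset$. Now apply Theorem \ref{tB}(ii).
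\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}(iii)]
Put $\delta=x_1+1/g$, $\ell=3\lambda$ and $\eta=1/(6\ell\log\ell)$. The hypothesis gives $\delta<1/87$. It follows that $6\ell\log\ell\le19\lambda_2\log(3\lambda_2)$, so $\eta\ge80\delta/19$. Hence $\frac\eta2(1-2\delta)\ge2\delta$, which implies that
\begin{equation}\label{eqeta}
(1-x_1-2/g)(1+\eta/2)\ge\lambda_1.
\end{equation}

Choose $E_2\in M_2$ with $W=H^0(E_2)$ of maximal dimension. If $\dim W\ge\lambda n_2$, apply Theorem \ref{tB}(ii) to $B(n_1,d_1,n_1)$ and $B(n_2,d_2,\dim W)$. So suppose that $\dim W<\lambda n_2$.

We claim that $\lambda_{\max}(W)\le\ell$. Let $0\ne U\subset W$ generate a subsheaf $F_U$. If $\rk U\ge n_2/3$, then clearly $\lambda(U)\le\ell$. Otherwise, choose $m$ with $n_2/3\le m\rk U\le2n_2/3$. Since $g>87$, Proposition \ref{pemb}(ii) embeds $F_U^{\oplus m}$ in a bundle of $M_2$. So $m\dim U\le\dim W$, and again $\lambda(U)\le\ell$.

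Let $E_1\in B(n_1,d_1,k_1)$. Choose $V\subset H^0(E_1)$ of minimal dimension with $\lambda(V)=\lambda_{\max}(H^0(E_1))$. If $\lambda(V)\le1+1/\ell$, we conclude by Lemma \ref{linj}. Otherwise, let $F$ be the subsheaf generated by $V$ and let $r$ be its rank. Proposition \ref{pgain} gives
\[h^0(F\otimes E_2)\ge(1+\eta)rk_2.\]
Put $\rho=\lfloor n_1(1-2/g)\rfloor$. Since $n_1x_1\ge1$, we have $\rho\ge n_1(1-x_1-2/g)$, so $(1+\eta/2)\rho\ge k_1$ by \eqref{eqeta}. If $r\ge\rho$, the pair $(E_1,E_2)$ therefore lies in $B^k(\cU_1,\cU_2)$.

If $r<\rho$, put $m=\lfloor\rho/r\rfloor$, so that $mr\ge\rho/2$. By Proposition \ref{pemb}(ii), some $E_1'\in M_1$ contains $F^{\oplus m}\oplus\cO^{\oplus(\rho-mr)}$. Then
\[h^0(E_1'\otimes E_2)\ge(\rho+\eta mr)k_2\ge k_1k_2.\qedhere\]
\end{proof}

\subsection{The r\^ole of the BN numbers}
Since $\lambda_1+\lambda_2=\lambda+1-u$, we have the identities
\begin{align}
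b(\lambda_1)+b(\lambda_2)&=2\bg-(\lambda_1+\lambda_2)(\bg/\lambda-1)\label{eqid1}\\
&=\lambda+\bg-(1-u)(\bg/\lambda-1)\label{eqid2}\\
&=b(\lambda)+1-u+\bg u/\lambda.\label{eqid3}
\end{align}
They show that the threshold $u=1$ of Lemma \ref{linj} is also the point at which Riemann-Roch takes over.

\begin{lem}\label{lrr}
If $\beta_1,\beta_2\ge1$, $\mu\le2\bg$ and $u\ge1$, then $\lambda'\le0$.
\end{lem}
\begin{proof}
By \eqref{eqb}, $\mu\ge b(\lambda_1)+b(\lambda_2)$. So \eqref{eqid1} gives $\lambda\le\bg$, and \eqref{eqid2} gives $\lambda'\le(1-u)(\bg/\lambda-1)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}(iv)]
By part (ii) and Lemma \ref{lrr}, we may assume that $k_i>n_i$ and $u<1$. On a general curve, take $(N_i,V_i)$ as in Proposition \ref{pex} for $(n_i,k_i)$. Then $\lambda_{\max}(V_i)\le\lambda_i$, so $h^0(N_1\otimes N_2)\ge k$ by Lemma \ref{linj}. By Remark \ref{rspec}, there are semistable bundles $N_i$ on $C$ with the same ranks and slopes and with $h^0(N_1\otimes N_2)\ge k$. By \eqref{eqb}, $\mu_i\ge b(\lambda_i)+6>\mu(N_i)+2$. So Proposition \ref{pemb}(i) embeds $N_i$ in a bundle of $M_i$.
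\end{proof}

\section{Twisted BN loci in large genus}\label{large}

\subsection{The construction}
In this subsection, $g$ is assumed to be sufficiently large. All estimates are uniform in $C$, $n_i$, $d_i$ and $k_i$. By Theorem \ref{tB}(i), (ii) and symmetry, we may assume in proving Theorem \ref{tA} that
\[\mu_1,\mu_2>2,\qquad0<x_1\le x_2.\]

\begin{proof}[Proof of Theorem \ref{tA}(i)]
By Serre duality, the map $(E_1,E_2)\mapsto(E_1^*,K_C\otimes E_2^*)$ identifies $B^k(\cU_1,\cU_2)$ with a twisted locus for the same ranks, with $n_1n_2\lambda'$ sections and with slopes of sum $\mu'=2\bg-\mu>3$. We call this the dual locus. If $\lambda'\le1$, it is non-empty by Corollary \ref{ctr}(i). So assume that $\lambda'>1$.

By \eqref{eqb}, $\mu_i\ge b(\lambda_i)-1/(n_ik_i)\ge b(\lambda_i)-\frac16$. Hence \eqref{eqid1} gives $\lambda<\bg$, and \eqref{eqid2} gives
\begin{equation}\label{eqlp}
\lambda'\le(1-u)(\bg/\lambda-1)+\tfrac13.
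\end{equation}
In particular $u<1$, and so $x_1<1$. Put $n=\max\{n_1,n_2\}$. We distinguish three cases.

\smallskip
I. \textit{$\lambda\ge5\sqrt{\bg}$.} We claim that
\begin{equation}\label{eqI}
\lambda'+1<\bg/\lambda-\tfrac13.
\end{equation}
If $u\ge\frac12$, this follows from \eqref{eqlp}, since $\lambda'+1<2\lambda'$. Suppose that $u<\frac12$. Then $x_2>\lambda-3$ and $x_1<1/(2(\lambda-3))$. From $\mu_1>2$ and $\mu_2\ge b(\lambda_2)-1/\lambda_2$, we obtain
\[\lambda'+1<\frac{\bg}\lambda+(u-1)+\frac{\bg x_1}\lambda+x_1+\frac1{\lambda_2}.\]
For large $g$, the last three terms have sum less than $\frac1{40}$. This proves \eqref{eqI}.

Put $s=\lceil\lambda'\rceil$ and let $e$ be the integer with $\mu'-5\le e<\mu'-4$. Since $\lambda'-\mu'+\bg=\lambda$, we have $s-e+\bg<\lambda+6$. Using $\lambda^2>18\bg$, we find that
\[s(s-e+\bg)<\left(\bg/\lambda-\tfrac13\right)(\lambda+6)<\bg.\]
So there is a line bundle $L$ of degree $e$ with $h^0(L)\ge s$. Corollary \ref{ctr}(ii), with $N=L^{\oplus n_1}$, shows that the dual locus is non-empty.

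\smallskip
In the remaining cases, $\lambda<5\sqrt{\bg}$. By Theorem \ref{tB}(iii), we may also assume that
\begin{equation}\label{eqrest}
(x_1+1/g)\lambda_2\log(3\lambda_2)>\tfrac1{80}.
\end{equation}
For large $g$, this implies that $x_2>\frac1{100}$. It also implies that $x_1\ge c/(\sqrt g\log g)$ for an absolute constant $c>0$. Therefore
\begin{equation}\label{eqinf}
\frac{\bg u}\lambda=\bg\cdot\frac{x_1}{\lambda_1}\cdot\frac{x_2}{\lambda_2}\ge\frac{\bg x_1}{202}\lra\infty\quad\text{as }g\to\infty.
\end{equation}

\smallskip
II. \textit{$\lambda<5\sqrt{\bg}$ and $nu\lambda\ge\frac{101}{100}$.} Put $\widehat\lambda=\lceil n\lambda\rceil/n$. Then
\[b(\widehat\lambda)\le b(\lambda)+\frac1n+\frac{\bg}{n\lambda^2}.\]
Using \eqref{eqid3} and \eqref{eqinf}, we obtain, for large $g$,
\[\mu-b(\widehat\lambda)\ge\frac{\bg u}\lambda\left(1-\frac1{nu\lambda}\right)-1\ge\frac{\bg u}{101\lambda}-1\ge8.\]
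Remark \ref{rspec} now gives a semistable bundle $N$ of rank $n$ and slope less than $\mu-4$ with $h^0(N)\ge n\lambda$. So Corollary \ref{ctr}(ii) applies.

\smallskip
III. \textit{$\lambda<5\sqrt{\bg}$ and $nu\lambda<\frac{101}{100}$.} Since $\lambda>\frac{101}{100}$, we have $nu<1$. Also $u<\frac14$, for otherwise $\lambda\ge(1+\sqrt u)^2\ge\frac94$ and $nu\lambda\ge\frac98$. Moreover $x_2\le n_1u<1$, so \eqref{eqrest} gives $x_1>\frac1{300}$. Thus $n<1/u<30000$, while $\mu_i\ge b(\lambda_i)-\frac16>\bg/301$. For large $g$, we therefore have $\mu_i\ge2n_i$ and $g\ge n_i$.

Among the spaces of sections of rank $n_i$ of bundles in $M_i$, choose $V_i$ of maximal dimension; such spaces exist by Proposition \ref{pemb}(i). Let $U$ be a space of sections of any bundle in $M_i$, generating a subsheaf $F$ of rank $r$ with $0<r<n_i$. Put $m=\lfloor(n_i-1)/r\rfloor$, so that $mr\ge n_i/2$. By Proposition \ref{pemb}(iii), some bundle in $M_i$ contains $F^{\oplus m}\oplus\cO^{\oplus(n_i-mr)}$. Hence
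\begin{equation}\label{eqIII}
\dim V_i\ge n_i+m(\dim U-r).
\end{equation}
It follows that $\dim V_i\ge k_i$. Indeed, for $E\in B(n_i,d_i,k_i)$, either $H^0(E)$ has rank $n_i$ or \eqref{eqIII} applies with $U=H^0(E)$.

If $\dim V_i>k_i$ for some $i$, then Lemma \ref{lhopf} gives
\[\lambda(V_1V_2)\ge\lambda_1+\lambda_2-1+\frac1n=\lambda-u+\frac1n>\lambda,\]
so $\dim V_1V_2>k$. Otherwise, $\dim V_i=k_i$ for $i=1,2$. Applying \eqref{eqIII} to the subspaces of $V_i$ of rank less than $n_i$, we see that $\lambda_{\max}(V_i)\le1+2x_i$. Since $4u<1$, Lemma \ref{linj} gives $\dim V_1V_2=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}(ii)]
We show that $\lambda'\le0$. Suppose not. Then $u<1$ by Lemma \ref{lrr}, and $\lambda>\mu-\bg\ge\bg-3$. So $\lambda_2=\lambda-x_1-u>\bg-5$ and $x_1<1/(\bg-6)$. Hence
\[\mu_1<\lambda+\bg-b(\lambda_2)=x_1+u+\frac{\bg}{\lambda_2}<2+\frac6{\bg-6}<2+\frac7g.\]
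As $\mu_1>2$, this contradicts the hypothesis.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex1}
For $k=k_1k_2$, we have
\[\beta^k(\cU_1,\cU_2)=(n_1^2+n_2^2)\bg+2-n_1^2n_2^2\lambda\lambda'.\]
As in \cite[Theorem 1.2(ii)]{bpn}, this is negative for fixed $\mu_i$, $\lambda_i$ and large ranks whenever $\lambda'>0$. There are also examples of small rank. Take
\[n_i=5,\qquad k_i=7,\qquad d_i=\lceil10\bg/7\rceil+37,\]
so that $\mu_i\ge b(\lambda_i)+6$. The loci $B(5,d_i,7)$ are non-empty by Remark \ref{rspec} and Proposition \ref{pemb}(i), and $\beta^{49}(\cU_1,\cU_2)<16221-475\bg$. By Theorem \ref{tB}(iv), $B^{49}(\cU_1,\cU_2)$ is non-empty of negative expected dimension on every curve of genus $g\ge36$. Both slopes exceed $2g/7$.
\end{ex}

\begin{ex}\label{ex2}
Let $C$ be general. By \cite[Theorem 1.1]{zh}, $B(2,2g-2,2s)\ne\emptyset$ if $s\ge4$, $3g-3\ge s(2s+1)$ and $g\ge s^2-\lfloor(s-4)^2/12\rfloor-1$. For large $g$, we can take $s=\lceil\sqrt g\rceil+2$. Tensoring by $\cO(-2p)$ for a point $p$, we obtain non-empty loci with
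\[(n_i,d_i,k_i)=(2,\ 2g-6,\ 2\lceil\sqrt g\rceil),\qquad i=1,2.\]
Here $\mu_1+\mu_2=2g-6$, and $\beta_i>-5n_ik_i$ by \eqref{eqb}. However, \eqref{eqcl} gives $h^0(E_1\otimes E_2)\le4g-8<k_1k_2$ for all $(E_1,E_2)\in M_1\times M_2$. So $B^{k_1k_2}(\cU_1,\cU_2)=\emptyset$.
\end{ex}

\begin{ex}\label{ex3}
Let $C$ be hyperelliptic of genus $g>20$, with hyperelliptic line bundle $L$, and put $s=\lceil g/2\rceil$. Applying Proposition \ref{pemb}(i) to $L\oplus L$ and $L^s\oplus L^s$ shows that $B(2,g+3,4)$ and $B(2,4s+5,2s+2)$ are non-empty. Here $\beta_1=1$ and $\mu_1+\mu_2<2g-5$. But $k_1k_2>4g$, so $B^{k_1k_2}(\cU_1,\cU_2)=\emptyset$ by \eqref{eqcl}.
\end{ex}

\begin{thebibliography}{99}
\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \textit{Geometry of Algebraic Curves I}, Springer, 1985.
\bibitem{bgn} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, Geography of Brill-Noether loci for small slopes, J. Algebraic Geom. 6 (1997), 645--669.
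\bibitem{bmno} L. Brambila-Paz, V. Mercat, P. E. Newstead and F. Ongay, Nonemptiness of Brill-Noether loci, Internat. J. Math. 11 (2000), 737--760.
\bibitem{bpn} L. Brambila-Paz and P. E. Newstead, New examples of twisted Brill-Noether loci I, arXiv:2212.05573.
\bibitem{bpn2} L. Brambila-Paz and P. E. Newstead, New examples of twisted Brill-Noether loci II, arXiv:2601.11855.
\bibitem{hhn} G. H. Hitching, M. Hoff and P. E. Newstead, Nonemptiness and smoothness of twisted Brill-Noether loci, arXiv:1804.01260.
\bibitem{kn} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem{kp} B. Kim and R. Pandharipande, The connectedness of the moduli space of maps to homogeneous spaces, in \textit{Symplectic Geometry and Mirror Symmetry}, World Scientific, 2001, 187--201.
\bibitem{la} H. Lange, Zur Klassifikation von Regelmannigfaltigkeiten, Math. Ann. 262 (1983), 447--459.
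\bibitem{lan} S. G. Langton, Valuative criteria for families of vector bundles on algebraic varieties, Ann. of Math. 101 (1975), 88--110.
\bibitem{le} C. Lecouvey, Pl\"unnecke and Kneser type theorems for dimension estimates, arXiv:1109.0134.
\bibitem{m1} V. Mercat, Le probl\`eme de Brill-Noether pour des fibr\'es stables de petite pente, J. Reine Angew. Math. 506 (1999), 1--41.
\bibitem{m3} V. Mercat, Le probl\`eme de Brill-Noether et le th\'eor\`eme de Teixidor, Manuscripta Math. 98 (1999), 75--85.
\bibitem{m2} V. Mercat, Fibr\'es stables de pente 2, Bull. London Math. Soc. 33 (2001), 535--542.
\bibitem{mfk} D. Mumford, J. Fogarty and F. Kirwan, \textit{Geometric Invariant Theory}, 3rd edition, Springer, 1994.
\bibitem{pe} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, Combinatorica 32 (2012), 721--733.
\bibitem{re} R. Re, Multiplication of sections and Clifford bounds for stable vector bundles on curves, Comm. Algebra 26 (1998), 1931--1944.
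\bibitem{rt} B. Russo and M. Teixidor i Bigas, On a conjecture of Lange, J. Algebraic Geom. 8 (1999), 483--496.
\bibitem{te} M. Teixidor i Bigas, Brill-Noether theory for stable vector bundles, Duke Math. J. 62 (1991), 385--400.
\bibitem{zh} N. Zhang, Towards the Bertram-Feinberg-Mukai conjecture, arXiv:1409.0971.
\end{thebibliography}

\end{document}
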